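\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[An elementary proof of the commutator theorem]
{An elementary proof of the commutator theorem on $L^p$ spaces with variable exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Karlovich and Lerner which
characterizes $BMO$ by the boundedness of commutators on $L^{p(\cdot)}$.
It starts from the $L^2$ boundedness of the singular integral and uses one
stopping time construction, in which the operator plays no part.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\not\equiv0$ be a smooth function on $\Rn\setminus\{0\}$, homogeneous
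of degree zero and with mean zero on the unit sphere. Put
$K(x):=\Omega(x)|x|^{-n}$ and
$$
Tf(x):=\text{P.V.}\int_{\Rn}K(x-y)f(y)\,dy.
$$
By Plancherel's theorem, $T$ is a bounded operator on $L^2(\Rn)$
(see \cite[Chap.~2]{St1}). We work with real valued functions and write
$L_c^\infty$ for the bounded ones with compact support. The commutator of $T$ with
$b\in L^1_{\rm loc}(\Rn)$ is
$$
[b,T]f:=b\,Tf-T(bf)\quad(f\in L_c^\infty).
$$

Cubes are half-open, with sides parallel to the axes. The mean of $h$ over a cube
$Q$ is denoted by $h_Q$, and
$$
\omega(h,Q):=|h-h_Q|_Q,\qquad
\|h\|_*:=\sup_Q\omega(h,Q),\qquad
Mh(x):=\sup_{Q\ni x}|h|_Q.
$$
As usual, $h\in BMO(\Rn)$ means that $\|h\|_*<\infty$. By the theorems of Coifman,
Rochberg, and Weiss \cite{CRW} and of Janson \cite{Janson}, $[b,T]$ is bounded on
$L^p(\Rn)$, $1<p<\infty$, exactly when $b\in BMO(\Rn)$.

For a measurable $p:\Rn\to[1,\infty)$, the space $L^{p(\cdot)}(\Rn)$ is defined by
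the norm
$$
\|f\|_{L^{p(\cdot)}}:=
\inf\Big\{\lambda>0:\int_{\Rn}|f(x)/\lambda|^{p(x)}dx\le1\Big\}.
$$
We write $p\in\mathcal{M}(\Rn)$ if
$1<\operatorname{ess\,inf}p\le\operatorname{ess\,sup}p<\infty$ and $M$ is bounded
on $L^{p(\cdot)}(\Rn)$, and we set $p':=p/(p-1)$. Our aim is a simple proof of the
following result.

\begin{theorem}\label{Main}
Let $p,p'\in\mathcal{M}(\Rn)$ and $b\in L^1_{\rm loc}(\Rn)$.
\begin{enumerate}
\item[{\rm (a)}]
If $b\in BMO(\Rn)$, then $[b,T]$ extends to a bounded operator on
$L^{p(\cdot)}(\Rn)$ of norm at most $C\|b\|_*$.
\item[{\rm (b)}]
If $\|[b,T]f\|_{L^{p(\cdot)}}\le A\|f\|_{L^{p(\cdot)}}$ for all $f\in L_c^\infty$,
then $b\in BMO(\Rn)$ and $\|b\|_*\le CA$.
\end{enumerate}
\end{theorem}

Here and below, $C$ and $c$ are positive constants depending at most on $n$,
$\Omega$, and $p$. The theorem is due to Karlovich and Lerner
\cite[Theorem~1.1]{KL}. In Part (b) they also assumed that $\Omega$ is odd and that
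$b$ is locally in $L\log L$. These two assumptions are known to be unnecessary; see
Chaffee and Cruz-Uribe \cite{CC}.

We know of three approaches to Part (a). The proof in \cite{KL} quotes a duality
inequality for the local sharp maximal function, together with sharp function
estimates and endpoint estimates for both $T$ and $[b,T]$. Cruz-Uribe, Fiorenza,
Martell, and P\'erez \cite{CFMP} extrapolate from the weighted commutator theorem.
That step is short, but the weighted theorem then carries the work. Its usual
proof by the Cauchy integral (see \cite{BMMST}) needs the $A_p$ theory of $T$, the
reverse H\"older inequality, and the John--Nirenberg inequality. Finally, one can
use the sparse domination of Lerner, Ombrosi, and Rivera-R\'{\i}os \cite{LOR1},
shortened as in \cite{LO}. This takes three stages: the weak type $(1,1)$ of $T$
and $M$; a recursive choice of cubes, depending on $T$, $b$, and $f$, which
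controls truncations of $T$; and a further stopping time argument for $b$.

The proof below assumes only the $L^2$ boundedness of $T$ and basic measure theory,
including Lebesgue's differentiation theorem. It uses no weights, sharp functions,
maximal truncations, interpolation, or weak type estimates for $T$, and it does not
quote the John--Nirenberg inequality or the case of constant $p$. We split $f$ into
bounded pieces $a_Q$ of mean zero, without regard to $T$ or $b$. The point is that
$Ta_Q$, like $b$, is a $BMO$ function, so both are controlled by the splitting
already used for $f$. The outcome is a single estimate, (\ref{eq:key}), which bounds
$T$ and both terms of the commutator.

The separate devices are known. Lemma~\ref{le:dec} is the stopping time construction
of John and Nirenberg \cite{JN}, written as a decomposition in the manner of
\cite{CW,GJ}; compare \cite[Lemma~5.1]{LOR1}. The square in (\ref{eq:square}) is
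expanded as in \cite[Section~3.1]{LOR2}. That $T$ maps bounded functions to $BMO$
is due to Peetre, Spanne, and Stein (see \cite[Chap.~4]{St2}), and we repeat the
short proof. Identity (\ref{eq:identity}) is familiar from the study of commutators
on $H^1$ (see the introduction of \cite{Ky}), and atoms are used to estimate $T$ on
variable Hardy spaces in \cite{CUW}. What we have not found in the literature is
their combination into a direct proof of Part~(a).

For Part (b) we adapt the median method of \cite{LOR2} (see also \cite{H}). Cutting
at the mean instead of a median, we need one test function per cube. The duality
and interpolation of \cite{KL} and the Fourier series of \cite{Janson,CC} are avoided.

Section~\ref{sec:aux} contains three lemmas, and Section~\ref{sec:proof} the proof
of Theorem~\ref{Main}. The scope of the argument is discussed in
Section~\ref{sec:rem}.

\section{Auxiliary results}\label{sec:aux}
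\subsection{Elementary properties of the norms}
Let $X:=L^{p(\cdot)}(\Rn)$ and $X':=L^{p'(\cdot)}(\Rn)$, with $p$ as in
Theorem~\ref{Main}. Note that $\|h\|_X\le1$ if and only if $\int|h|^p\le1$. By
dominated convergence, $L_c^\infty$ is dense in $X$. By Fatou's lemma,
\begin{equation}\label{eq:Fatou}
\|h\|_X\le\sup_k\|h_k\|_X\quad\text{if $h_k\to h$ a.e.\ or in $L^2$}.
\end{equation}
We also have the standard inequalities
\begin{equation}\label{eq:dual}
\|h\|_X\le\sup_{\|g\|_{X'}\le1}\int|hg|\le2\|h\|_X.
\end{equation}
The second follows from $|hg|\le|h|^p+|g|^{p'}$. For the first, (\ref{eq:Fatou}) and
homogeneity let us assume that $h\in L_c^\infty$ and $\int|h|^p=1$, and then we take
$g=|h|^{p-1}$.

Since $\omega(h,Q)\le2|h-t|_Q$ for every constant $t$,
\begin{equation}\label{eq:Lip}
\|\Phi\circ h\|_*\le2\|h\|_*\quad
\text{if $\Phi:\mathbb{R}\to\mathbb{R}$ is $1$-Lipschitz}.
\end{equation}

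\subsection{A decomposition into bounded pieces}
\begin{lemma}\label{le:dec}
Let $R$ be a cube and $h\in L^1(R)$. There are a family $\cS$ of dyadic subcubes of
$R$, with $R\in\cS$, and functions $a_Q$ such that, almost everywhere,
$$
(h-h_R)\chi_R=\sum_{Q\in\cS}a_Q,\qquad
|a_Q|\le2^{n+1}\omega(h,Q)\chi_Q,\qquad\int a_Q=0.
$$
Moreover, for every $P\in\cS$ and every measurable $\phi\ge0$,
\begin{equation}\label{eq:pack}
\sum_{Q\in\cS,\ Q\subseteq P}|Q|\inf_Q\phi\le2\int_P\phi.
\end{equation}
\end{lemma}
\begin{proof}
Call the maximal dyadic subcubes $P$ of a cube $Q$ with $|h-h_Q|_P>2\omega(h,Q)$
the successors of $Q$. They are disjoint, and their total measure is at most
$|Q|/2$. Let $E_Q$ be the rest of $Q$. Summing over the successors, put
$$
a_Q:=(h-h_Q)\chi_Q-\sum_P(h-h_P)\chi_P.
$$
Then $\int a_Q=0$. By the differentiation theorem, $|a_Q|\le2\omega(h,Q)$ a.e.\ on
$E_Q$. On a successor $P$, maximality gives
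$|a_Q|=|h_P-h_Q|\le2^{n+1}\omega(h,Q)$.

Let $\cS$ consist of $R$ (generation $0$), its successors (generation $1$), their
successors, and so on. The sum of the $a_Q$ telescopes to $(h-h_R)\chi_R$ outside the
cubes of generation $k$, whose total measure is at most $2^{-k}|R|$. As $k$ is
arbitrary, it does so almost everywhere. Finally, the sets $E_Q$, $Q\in\cS$, are
disjoint and $|Q|\inf_Q\phi\le2\int_{E_Q}\phi$, which gives (\ref{eq:pack}).
\end{proof}

Write $M^k$ for the $k$-th iterate of $M$, and put $N:=\sum_{Q\in\cS}\chi_Q$. Two
cubes of $\cS$ are either nested or disjoint. Using $\int_Q|g|\le|Q|\inf_QMg$ and
(\ref{eq:pack}), first for $g$ and then for $Mg$, we get for every measurable $g$
\begin{equation}\label{eq:square}
\int N^2|g|
\le2\sum_{P\in\cS}\ \sum_{Q\in\cS,\,Q\subseteq P}\int_Q|g|
\le4\sum_{P\in\cS}\int_PMg
\le8\int_RM^2g.
\end{equation}

\begin{lemma}\label{le:BMO}
For every $h\in BMO(\Rn)$, every cube $R$, and every measurable $g$,
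$$
\int_Rh^2|g|\le C\big(\|h\|_*+|h_R|\big)^2\,|R|\inf_RM^3g.
$$
\end{lemma}
\begin{proof}
By Lemma~\ref{le:dec}, $|h|\le2^{n+1}(\|h\|_*+|h_R|)N$ a.e.\ on $R$. Now apply
(\ref{eq:square}).
\end{proof}

Taking $g=1$, we see that $N\in L^2$ and $BMO(\Rn)\subset L^2_{\rm loc}(\Rn)$.

\subsection{An estimate for one piece}
\begin{lemma}\label{le:atom}
Let $Q$ be a cube, $|a|\le\chi_Q$, $\int a=0$, and $\|b\|_*\le1$. Then for every
measurable $g$,
$$
\int\big(1+|b-b_Q|\big)\big(|a|+|Ta|\big)|g|\le C|Q|\inf_QM^3g.
$$
\end{lemma}
\begin{proof}
Put $u:=1+|b-b_Q|$ and $v:=|a|+|Ta|$. Let $P$ be any cube, with center $z$ and side
$\ell$. Since $|\nabla K(x)|\le C|x|^{-n-1}$, for $y\in P$ and $x\notin2P$ we have
\begin{equation}\label{eq:kernel}
|K(x-y)-K(x-z)|+|K(y-x)-K(z-x)|\le\frac{C\ell}{|x-z|^{n+1}}.
\end{equation}
Integrating in $x$, we see that on $P$ the function $T(a\chi_{\Rn\setminus2P})$
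differs from its value at $z$ by at most $C$. The $L^2$ bound gives
$$
|T(a\chi_{2P})|_P\le|P|^{-1/2}\|T(a\chi_{2P})\|_{L^2}\le C.
$$
Hence $\|Ta\|_*\le C$ and, taking $P=2Q$, also $|Ta|_{2Q}\le C$. Together with
(\ref{eq:Lip}) and $|b_P-b_{2P}|\le2^n$, this yields
\begin{equation}\label{eq:uv}
\|v\|_*+v_{2Q}\le C,\qquad \|u\|_*+u_{2^jQ}\le Cj\quad(j\ge1).
\end{equation}

Since $\int a=0$, inequality (\ref{eq:kernel}) with $P=Q$ shows that
$v\le C2^{-j(n+1)}$ on $2^jQ\setminus2^{j-1}Q$ for $j\ge2$. We use $u\le u^2$ on
these sets and $uv\le u^2+v^2$ on $2Q$. By Lemma~\ref{le:BMO} and (\ref{eq:uv}),
\begin{align*}
\int uv|g|
&\le\int_{2Q}v^2|g|+C\sum_{j\ge1}2^{-j(n+1)}\int_{2^jQ}u^2|g|\\
&\le C\Big(1+\sum_{j\ge1}j^22^{-j}\Big)|Q|\inf_QM^3g.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{sec:proof}
To prove Part (a), assume first that $b$ is bounded and $\|b\|_*\le1$. Let
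$f\in L_c^\infty$, and apply Lemma~\ref{le:dec} to $f$ on a cube $R$ containing its
support. Then $|a_Q|\le C(\inf_QMf)\chi_Q$. By Lemma~\ref{le:atom} and
(\ref{eq:pack}),
\begin{align*}
\sum_{Q\in\cS}\int\big(1+|b-b_Q|\big)\big(|a_Q|+|Ta_Q|\big)|g|
&\le C\sum_{Q\in\cS}|Q|\inf_Q\big(Mf\cdot M^3g\big)\\
&\le C\int Mf\cdot M^3g.
\end{align*}
Since $M$ is bounded on $X$ and $X'$, it follows from (\ref{eq:dual}) that
\begin{equation}\label{eq:key}
\Big\|\sum_{Q\in\cS}\big(1+|b-b_Q|\big)\big(|a_Q|+|Ta_Q|\big)\Big\|_X\le C\|f\|_X.
\end{equation}

The series $\sum a_Q$ is dominated by $C\|f\|_{L^\infty}N\in L^2$, so it converges
in $L^2$ to $f-f_R\chi_R$. Also $\|f_R\chi_R\|_{L^2}\le|R|^{-1/2}\|f\|_{L^1}$.
Letting $R$ grow, we see that $f$ is an $L^2$ limit of finite sums
$\varphi=\sum_{Q\in\cF}a_Q$, $\cF\subseteq\cS$. By (\ref{eq:key}), each of them
satisfies $\|T\varphi\|_X\le C\|f\|_X$. Thus (\ref{eq:Fatou}) gives
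\begin{equation}\label{eq:T}
\|Tf\|_X\le C\|f\|_X\quad\text{for all }f\in L_c^\infty.
\end{equation}
Next, since constants commute with $T$,
\begin{equation}\label{eq:identity}
[b,T]\varphi=\sum_{Q\in\cF}(b-b_Q)Ta_Q-T\Big(\sum_{Q\in\cF}(b-b_Q)a_Q\Big).
\end{equation}
By (\ref{eq:key}), both sums have norm at most $C\|f\|_X$. The second one lies in
$L_c^\infty$, so (\ref{eq:T}) applies to it. Hence
$\|[b,T]\varphi\|_X\le C\|f\|_X$. As $b$ is bounded, $[b,T]$ is continuous on
$L^2$, and (\ref{eq:Fatou}) gives
\begin{equation}\label{eq:comm}
\|[b,T]f\|_X\le C\|f\|_X,
\end{equation}
with $C$ independent of $\|b\|_{L^\infty}$.

Now let $b$ be any function with $\|b\|_*\le1/2$. By (\ref{eq:Lip}), inequality
(\ref{eq:comm}) holds for $b^{(k)}:=\max\{-k,\min\{b,k\}\}$. Since
$b\in L^2_{\rm loc}$, we have $b^{(k)}f\to bf$ in $L^2$. Therefore
$[b^{(k)},T]f\to[b,T]f$ a.e.\ along a subsequence, and (\ref{eq:comm}) holds for
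$b$ by (\ref{eq:Fatou}). Homogeneity in $b$ and the density of $L_c^\infty$ complete
the proof of Part (a).

\medskip
To prove Part (b), take a point $z$ far out on a ray on which $\Omega\ne0$. Then the
set $z+[-1,1]^n$ misses the origin, and on it $K$ has constant sign and $|K|\ge c$.
Given a cube $Q$ of side $\ell$, put $Q':=Q-\ell z$. The two cubes are at a positive
distance. By homogeneity, $K(x-y)$ has constant sign for $(x,y)\in Q\times Q'$, and
$|K(x-y)|\ge c/|Q|$ there.

Replacing $b$ by $-b$ if necessary, we may assume that the set
$$
E:=\{y\in Q':b(y)\le b_Q\}
$$
has measure at least $|Q|/2$. If $x\in Q$ and $b(x)>b_Q$, then
$$
\big|[b,T]\chi_E(x)\big|=\int_E\big(b(x)-b(y)\big)|K(x-y)|\,dy
\ge\frac c2\big(b(x)-b_Q\big).
$$
The positive part of $b-b_Q$ has mean $\omega(b,Q)/2$ over $Q$, so
$$
\omega(b,Q)\le\frac{4}{c|Q|}\int_Q\big|[b,T]\chi_E\big|.
$$
Since $Q\cup Q'$ lies in a cube of side $(1+|z|)\ell$, this implies
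$$
\omega(b,Q)\chi_E\le C\,M\big([b,T]\chi_E\big).
$$
Taking norms, we get $\omega(b,Q)\|\chi_E\|_X\le CA\|\chi_E\|_X$. As
$0<\|\chi_E\|_X<\infty$ and $Q$ is arbitrary, $\|b\|_*\le CA$. \qed

\section{Concluding remarks}\label{sec:rem}
\begin{remark}
The proof of Part (b) does not use the hypothesis $p'\in\mathcal{M}(\Rn)$. In fact
this hypothesis follows from $p\in\mathcal{M}(\Rn)$ by a theorem of Diening
\cite[Theorem~8.1]{Di}, which we have not needed.
\end{remark}

\begin{remark}
In Part (a), the operator enters only through its $L^2$ bound and
(\ref{eq:kernel}). The proof therefore applies to every $L^2$ bounded
Calder\'on--Zygmund operator with a standard kernel of H\"older exponent $\delta>0$.
The series in Lemma~\ref{le:atom} becomes $\sum j^22^{-j\delta}$.
\end{remark}

\begin{remark}
Properties (\ref{eq:Fatou}) and (\ref{eq:dual}) hold for any Banach function space
$X$ and its associate space $X'$ (see \cite[Chap.~1]{BS}). If $M$ is bounded on both,
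Section~\ref{sec:proof} gives Part (b), and the inequality of Part (a) on
$L_c^\infty$, without change.
\end{remark}

\begin{remark}
The constant obtained in Part (a) is
$C_{n,\Omega}\|M\|_{X\to X}^2\|M\|_{X'\to X'}^6$. In particular, the argument does
not recover the sharp weighted bounds that follow from the pointwise estimate of
\cite{LOR1}.
\end{remark}

\end{document}
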